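\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\divv}{\mathrm{div}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lb}{\mathcal{L}}
\newcommand{\ob}{\mathcal{O}}
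\newcommand{\ab}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\lbb}{\overline{\mathcal{L}}}
\newcommand{\mbb}{\overline{\mathcal{M}}}
\newcommand{\nbb}{\overline{\mathcal{N}}}
\newcommand{\abb}{\overline{\mathcal{A}}}
\newcommand{\bbb}{\overline{\mathcal{B}}}
\newcommand{\hhat}{\hat h^0}
\newcommand{\Hhat}{\widehat H^0}

\begin{document}
\title{On Arithmetic Okounkov Bodies at All Places}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Yuan \cite{Yu2} carried the Okounkov bodies of Lazarsfeld--Musta\c t\u a \cite{LM} and Kaveh--Khovanskii \cite{KK} over to Arakelov geometry. His flags start with a regular fibre over a finite prime. He recovered the volume of a big hermitian line bundle from the resulting bodies, first in the limit of large primes, and later exactly \cite{Yu4}. In the geometric theory every flag can be used, and by a theorem of Jow \cite{Jo} the bodies of all flags determine the numerical class. This paper proves both statements in the arithmetic setting. The second one requires flags that end at an archimedean place. We obtain:

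\begin{itemize}
\item The exact volume identity for every flag, vertical or horizontal, including horizontal flags that end at an archimedean place;
\item A description of the bodies of a horizontal flag at all places, and of the leading coefficients of the effective sections. It gives an integral formula for the volume of every big line bundle, in place of a conjecture of Yuan \cite{Yu3} disproved by Ye \cite{Ye};
\item An arithmetic Jow theorem, by which the bodies determine the line bundle and its metric up to numerical equivalence;
\item A criterion for nefness that does not presuppose semipositivity.
\end{itemize}

\subsection*{Volumes and flags}

Throughout, $X$ is an integral scheme of dimension $d=n+1\geq 2$, projective and flat over $\ZZ$, with function field $F$. Hermitian line bundles have smooth metrics and are written additively. We write $\Hhat(X,\lbb)$ for the set of effective sections of $\lbb$, those of supremum norm at most $1$, and we put
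$$\hhat(X,\lbb)=\log\#\Hhat(X,\lbb),\qquad
\vol(\lbb)=\limsup_{m\to\infty}\frac{\hhat(X,m\lbb)}{m^d/d!}.$$
We call $\lbb$ big when its volume is positive.

By a \emph{flag} we mean any chain $X=Y_0\supset Y_1\supset\cdots\supset Y_d=\{y\}$ of integral closed subschemes, where $Y_i$ has codimension $i$ and is regular at $y$. Successive orders of vanishing define a valuation $\nu_{Y.}$ with values in $\ZZ^d$. The Okounkov body $\Delta_{Y.}(\lbb)$ is the closure of
$$\bigcup_{m\geq1}\frac1m\,\nu_{Y.}\big(\Hhat(X,m\lbb)\big).$$
Let $q$ be the order of the residue field of $y$. Suppose that $X$ is normal with smooth generic fibre, that the $Y_i$ are regular for $i\geq1$, that $Y_1$ is a whole fibre over the ring of integers of the field of constants, and that $y$ is a rational point of this fibre. For big $\lbb$, Theorem A of \cite{Yu2} says that $\vol(\Delta_{Y.}(\lbb))\log q$ tends to $\vol(\lbb)/d!$ as $q\to\infty$ through primes, and \cite[Theorem 1.1]{Yu4} says that the two numbers are equal. Moriwaki \cite{Mo2} and Ikoma \cite{Ik1} extended the estimates of \cite{Yu2} to incomplete linear series, again for flags over a prime.

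\subsection*{Okounkov bodies at all places}

Let $x$ be a regular closed point of $X_\QQ$ with residue field $E$, and let $z=(z_1,\dots,z_n)$ be a regular system of parameters at $x$. The equations $z_1=\cdots=z_i=0$ give a horizontal flag of length $n$. We complete it by an arbitrary place of $E$.

Choose a generator $\sigma$ of $\lb$ at $x$. A nonzero section $s$ of $m\lb$ has an expansion $s/\sigma^m=\sum a_\gamma z^\gamma$ in $E[[z]]$. For the lexicographically smallest $\gamma$ with $a_\gamma\ne0$, put
$$\nu^\circ(s)=\gamma,\qquad \lc(s)=a_\gamma\,\sigma(x)^m\in (m\lb)(x).$$
These do not depend on $\sigma$. For each place $v$ of $E$, the integral structure or the metric gives a norm $\|\cdot\|_v$ on the $E$-line $\lb(x)$. We normalize the norms so that
$$h_{\lbb}(x)=-\sum_v\log\|\sigma(x)\|_v$$
is the arithmetic degree of $\lbb$ on the closure of $x$. Define
$$\nu_v(s)=\big(\nu^\circ(s),\,-\log\|\lc(s)\|_v\big)\in\ZZ^n\times\RR,$$
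and let $\Delta_v(\lbb)=\Delta_{x,z,v}(\lbb)$ be the closure of $\bigcup_m\frac1m\nu_v(\Hhat(X,m\lbb))$ in $\RR^d$.

If $Y.$ is a flag with $Y_n$ horizontal, then local equations at $y$ give parameters $z$, and $y$ gives a finite place $v$. In this case $\Delta_v(\lbb)$ is $\Delta_{Y.}(\lbb)$ with its last coordinate multiplied by $\log q$. For archimedean $v$, the map $\nu_v$ is not a valuation and its values do not lie in a lattice.

\begin{thma}
Let $\lbb$ be big. The bodies below are compact and convex.
\begin{itemize}
\item[(1)] For every flag $Y.$ on $X$, we have $\displaystyle \vol(\Delta_{Y.}(\lbb))\log q=\frac1{d!}\vol(\lbb)$.
\item[(2)] For every $(x,z)$ and every place $v$ of $E$, finite or archimedean, we have
$$\vol(\Delta_{x,z,v}(\lbb))=\frac1{d!}\vol(\lbb).$$
\end{itemize}
\end{thma}

The finite places are handled by a short count. The archimedean case rests on the next theorem.

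\subsection*{Shape of the bodies and leading coefficients}

Fix $(x,z)$. All the bodies $\Delta_v(\lbb)$ have the same projection $\Omega$ to $\RR^n$. For $\alpha$ in its interior $\Omega^\circ$, put
$$g_v(\alpha)=\min\{t:(\alpha,t)\in\Delta_v(\lbb)\},\qquad
\vartheta(\alpha)=h_{\lbb}(x)-\sum_v g_v(\alpha).$$
We will see that the sum is locally finite. Consider also the set of leading coefficients
$$A(\gamma,m)=\{\lc(s): s\in\Hhat(X,m\lbb),\ \nu^\circ(s)=\gamma\}\cup\{0\}.$$
A \emph{box of degree $\delta$} is a set $\{a\in E:|a|_w\leq|\xi_w|_w\text{ for all }w\}$, where $\xi$ is an id\`ele with $\sum_w\log|\xi_w|_w=\delta$. By the product formula, this notion makes sense in any $E$-line.

\begin{thmb}
Let $\lbb$ be big.
\begin{itemize}
\item[(1)] For every place $v$ and every $\alpha\in\Omega^\circ$, the fibre of $\Delta_v(\lbb)$ over $\alpha$ is the interval $[g_v(\alpha),\,g_v(\alpha)+\vartheta(\alpha)]$. In particular its length does not depend on $v$. Moreover,
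$$\vol(\lbb)=d!\int_{\Omega^\circ}\Big(h_{\lbb}(x)-\sum_v g_v(\alpha)\Big)\,d\alpha .$$
\item[(2)] Let $Q\subset\Omega^\circ$ be compact and let $\epsilon>0$. For all large $m$ and all $\gamma\in mQ\cap\ZZ^n$, the set $A(\gamma,m)$ lies in a box of degree at most $m\vartheta(\gamma/m)$ and contains a box of degree at least $m(\vartheta(\gamma/m)-\epsilon)$.
\end{itemize}
\end{thmb}

So the leading terms of effective sections behave like the effective monomials on a toric variety, and the integral formula has the same form as the toric one in \cite{BMPS}.

The closest earlier construction is that of Yuan \cite{Yu3}. He summed the Chebyshev transforms of Witt Nystr\"om \cite{WN}, which are defined like $g_v$ but with sections over the local field. He conjectured that the resulting integral computes the $\chi$-volume, which is $\vol(\lbb)$ for ample $\lbb$. Ye \cite{Ye} showed that this fails already for curves of positive genus. Theorem B shows that with global effective sections there is no defect; see Section \ref{section local} for a comparison. Two other results are related. Boucksom and Chen \cite{BC} express the volume as the integral of a different concave function, built from the linear spans of small sections. Ikoma \cite{Ik2} computes the derivative of the volume along a base condition, which is close to the integral formula when $d=2$.

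\subsection*{Numerical equivalence and nefness}

For the last two theorems, assume that $X$ is normal with smooth generic fibre, and let $K$ be the algebraic closure of $\QQ$ in $F$. We call $\lbb_1$ and $\lbb_2$ \emph{numerically equivalent} if a positive multiple of $\lbb_1-\lbb_2$ is the pull-back of a hermitian line bundle of degree zero on $\Spec(O_K)$.

\begin{thmc}
For big $\lbb_1$ and $\lbb_2$, the following are equivalent:
\begin{itemize}
\item[(1)] $\lbb_1$ and $\lbb_2$ are numerically equivalent;
\item[(2)] $\Delta_{x,z,v}(\lbb_1)=\Delta_{x,z,v}(\lbb_2)$ for all $x$, $z$ and $v$;
\item[(3)] for every $x$ there is one $z$ such that this equality holds for all $v$.
\end{itemize}
\end{thmc}

The theorem becomes false if the archimedean places are left out. With the flags of \cite{Yu2,Yu4} it is false even for ample line bundles. Examples are given in Section \ref{section jow}.

Recall that $\lbb$ is \emph{nef} if its curvature is semipositive, its degree on every vertical curve is nonnegative, and $h_{\lbb}(x)\geq0$ for all $x$.

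\begin{thmd}
A big line bundle $\lbb$ is nef if and only if every body $\Delta_{x,z,v}(\lbb)$ contains the origin. In that case the fibre of $\Delta_{x,z,v}(\lbb)$ over $0\in\RR^n$ is $[0,h_{\lbb}(x)]$.
\end{thmd}

The geometric model for this criterion is due to K\"uronya and Lozovanu \cite{KL}. Balla\"y \cite{Ba} proved a criterion with the bodies of \cite{BC}, for metrics assumed to be semipositive.

\subsection*{Notations}

The absolute value $|\cdot|_w$ is the modulus of the local field $E_w$, so that the product formula holds without weights. We extend it to the completed algebraic closure $\CC_w$, and normalize $\|\cdot\|_w$ on $X(\CC_w)$ accordingly. The zero element is omitted whenever a valuation is applied to a set. For $\alpha\in\RR^n$ we put $|\alpha|=\sum|\alpha_i|$. For $c\in\RR$, the line bundle $\lbb(c)$ is $\lbb$ with its metric multiplied by $e^{-c}$. Ampleness of hermitian line bundles is that of Zhang \cite{Zh}, as recalled in \cite[\S2.1]{Yu2}.

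\section{The bodies and their volumes}

This section proves Theorems A and B. Section \ref{section basics} isolates the properties of effective sections that we use, and Section \ref{section finite} treats the finite places. In Section \ref{section boxes} we show that subsets of a number field with the same properties contain large boxes. Section \ref{section comparison} applies this to leading coefficients.

\subsection{Basics on semigroups and bigness}\label{section basics}

We use the following form of Khovanskii's theorem on semigroups.

\begin{thm}[\cite{KK}, Theorem 1.6; cf.\ \cite{LM}, Proposition 2.1]\label{semigroup}
Let $\Gamma=\bigcup_{m\geq1}\Gamma_m\times\{m\}$ be a semigroup that generates the group $\ZZ^r\times\ZZ$. Then the closure $\Delta$ of $\bigcup_m\frac1m\Gamma_m$ is convex with nonempty interior. For every compact $Q\subset\Delta^\circ$, we have $mQ\cap\ZZ^r\subset\Gamma_m$ for all large $m$. Consequently $\#\Gamma_m/m^r$ tends to $\vol(\Delta)\in(0,\infty]$.
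\end{thm}

No boundedness assumption is needed, since $Q$ lies in the interior of the body of a finitely generated subsemigroup that generates the same group.

\begin{definition}
A \emph{full system} in a field is a sequence of finite subsets $S_m$, $m\geq1$, with $0\in S_m=-S_m$ and $S_mS_{m'}\subset S_{m+m'}$, such that:
\begin{itemize}
\item[(a)] $S_m\neq\{0\}$ for all large $m$;
\item[(b)] every element of the field is a quotient of two elements of some $S_m$;
\item[(c)] there are $\kappa\geq1$ and a nonzero $u\in S_\kappa$ with $u(S_m+S_m)\subset S_{m+\kappa}$ for all $m$.
\end{itemize}
\end{definition}

Taking a common denominator in (b) and iterating (c), we obtain:
\begin{itemize}
\item[(b$'$)] for every finite subset $R$ of the field, there are $l$ and a nonzero $\beta\in S_l$ with $\beta R\subset S_l$;
\item[(c$'$)] if $s$ is a sum of at most $2^j$ elements of $S_m$, then $u^js\in S_{m+j\kappa}$.
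\end{itemize}

\begin{lem}\label{big is full}
Let $\lbb$ be big and let $\sigma$ be a nonzero rational section of $\lb$. Then the sets $S_m=\sigma^{-m}\Hhat(X,m\lbb)$ form a full system in $F$, and $\vol(\lbb)<\infty$.
\end{lem}

\begin{proof}
By \cite[Corollary 2.4]{Yu1}, the generic fibre $\lb_\QQ$ is big and some positive multiple of $\lbb$ has a nonzero section of norm less than $1$. A power $u$ of this section has norm at most $1/2$, which gives (c). Since $\lb_\QQ$ is big, $H^0(X,m\lb)$ is nonzero for two consecutive values of $m$, and every element of $F$ is a quotient of two sections of some $m\lb$. Finitely many sections become effective after multiplication by one power of $u$. This gives (a) and (b).

Finally, there is an effective line bundle whose sum with $\lbb$ is ample, and ample line bundles have finite volume by the arithmetic Hilbert--Samuel formula.
\end{proof}

\subsection{Volumes at finite places}\label{section finite}

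The next proof uses two devices from \cite[\S\S2.3--2.4]{Yu2}, namely differences of sections and combinations with coefficients in a set of residues. We apply them to the whole valuation at once.

\begin{pro}\label{finite}
Let $(S_m)$ be a full system in $F$. Let $\nu:F^\times\to\ZZ^d$ be a surjective valuation whose residue field has $q<\infty$ elements, and let $\Delta$ be the closure of $\bigcup_m\frac1m\nu(S_m)$. Then
$$\lim_{m\to\infty}\frac{\log\#S_m}{m^d}=\vol(\Delta)\log q\quad\text{in }(0,\infty].$$
\end{pro}

\begin{proof}
By (a) and (b), Theorem \ref{semigroup} applies to $\Gamma_m=\nu(S_m)$.

We claim that $\#B\leq q^{\#\nu(B-B)}$ for every finite $B\subset F$. This is clear if $\#B\leq1$. Otherwise let $\gamma$ be the least element of $\nu(B-B)$. Then $B$ lies in one coset of the group $\{\nu\geq\gamma\}$, so it meets at most $q$ cosets of $\{\nu>\gamma\}$. No difference within one of the latter has value $\gamma$, and the claim follows by induction on $\#\nu(B-B)$. Since $u(S_m-S_m)\subset S_{m+\kappa}$, we get
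$$\log\#S_m\leq\#\Gamma_{m+\kappa}\cdot\log q.$$

For the lower bound, let $R\subset F$ be a set of representatives of the residue field, and take $\beta\in S_l$ as in (b$'$). For large $m$, put
$$j=\lceil(d+1)\log_2m\rceil,\qquad m'=m-l-j\kappa,\qquad r=\min\{\#\Gamma_{m'},m^{d+1}\}.$$
Choose $s_1,\dots,s_r\in S_{m'}$ with distinct values. By (c$'$), the elements $u^j\sum_i\beta a_is_i$ with $a_i\in R$ lie in $S_m$. They are pairwise distinct, because a nonzero difference of two elements of $R$ has value $0$. Hence $\log\#S_m\geq r\log q$. As $m'/m\to1$, the two bounds give the result.
\end{proof}

\begin{cor}\label{finite places}
Part (1) of Theorem A holds, and part (2) holds for finite $v$.
\end{cor}

\begin{proof}
For (1), take $\sigma$ to be a generator of $\lb$ at $y$ and apply the proposition to $\nu_{Y.}$, whose residue field is that of $y$. The body is closed and convex, with nonempty interior and finite volume, so it is compact.

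For (2), take $\sigma$ to be a generator at $x$. The maps $\nu^\circ$ and $\lc$ extend to homomorphisms from $F^\times$ to $\ZZ^n$ and $E^\times$. Then $\nu=(\nu^\circ,\ord_v\circ\lc)$ is a valuation onto the lexicographically ordered group $\ZZ^d$. Its residue field is that of $v$, of order $q_v$ say. The body $\Delta_v(\lbb)$ is the image of the body of $\nu$ under the map $(\alpha,t)\mapsto(\alpha,\ t\log q_v-\log\|\sigma(x)\|_v)$.
\end{proof}

It follows that the closure $\Omega$ of $\bigcup_m\frac1m\nu^\circ(\Hhat(X,m\lbb))$ is compact. Theorem \ref{semigroup} applies to it, with $\Gamma_m=\nu^\circ(\Hhat(X,m\lbb))$.

\subsection{Boxes in a number field}\label{section boxes}

In this subsection $E$ is any number field. We use that $E$ is discrete and cocompact in its ring of ad\`eles $\mathbb A_E$. We also use Minkowski's theorem, by which there is a constant $C_E$ such that every box of degree at least $C_E$ has a nonzero element.

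\begin{lem}\label{spread}
For each place $v$ there is a constant $C$ such that every box of degree $\delta\geq C_E$ contains nonzero elements $a,a'$ with $\log|a'/a|_v\geq\delta-C$.
\end{lem}

\begin{proof}
Fix a place $v'\neq v$, and let $\xi$ define the box. By decreasing only $|\xi_v|_v$, or only $|\xi_{v'}|_{v'}$, we can bring the degree into $[C_E,C']$, where $C'$ depends only on $E,v,v'$. A nonzero $a$ in the first smaller box has $\log|a|_v\leq\log|\xi_v|_v-\delta+C'$. By the product formula, a nonzero $a'$ in the second has $\log|a'|_v\geq\log|\xi_v|_v-C'$.
\end{proof}

The next lemma is an expansion in base $\lambda$. It is a form of the classical fact that the entropy of multiplication by an algebraic number is given by its height.

\begin{lem}\label{expansion}
For every $\lambda\in E^\times$ there is a finite set $R\subset E$ with the following property. If $k\geq1$ and $f\in E$ satisfies $|f|_w\leq\max\{1,|\lambda|_w\}^k$ for all $w$, then $f=\sum_{i=0}^{k-1}r_i\lambda^i$ with $r_i\in R$.
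\end{lem}

\begin{proof}
Choose a compact set $W=-W\subset\mathbb A_E$ with $E+W=\mathbb A_E$, containing all ad\`eles whose components have absolute value at most $1$. The set $R=E\cap(W-\lambda W)$ is finite.

For $0\leq i\leq k$, let $\xi_i$ be the ad\`ele with component $f\lambda^{-i}$ at the places where $|\lambda|_w>1$, and $0$ elsewhere. Choose $f_i\in E$ with $f_i-\xi_i\in W$. The bounds on $f$ allow us to take $f_0=f$ and $f_k=0$. Since $\xi_i=\lambda\xi_{i+1}$, the element $r_i=f_i-\lambda f_{i+1}$ lies in $R$. The sum $\sum r_i\lambda^i$ telescopes to $f$.
\end{proof}

\begin{pro}\label{boxes}
Let $(A_m)$ be a full system in $E$, and put
$$c_w=\sup\Big\{\frac1m\log|a|_w:\ m\geq1,\ 0\ne a\in A_m\Big\}.$$
Assume that every $c_w$ is finite and that almost all are zero. Let $c=\sum_wc_w$ and $\epsilon>0$. Then for all large $m$, the set $A_m$ contains a box of degree at least $m(c-\epsilon)$.
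\end{pro}

\begin{proof}
Fix a nonzero element $b$ of some $A_m$. Let $T=\{w_1,\dots,w_r\}$ be a nonempty finite set of places outside which $c_w=0$ and $|b|_w=1$. Put $\epsilon'=\epsilon/(2r)$.

We first find one element that is nearly extremal at all places of $T$. After taking powers, we can choose $a_1,\dots,a_r$ in the same set $A_{m_1}$ with $\log|a_i|_{w_i}>m_1(c_{w_i}-\epsilon')$. Consider the polynomials
$$P_k(t)=\sum_{i=1}^r a_i^k\,t^{i-1}$$
at the integers $1\leq t\leq r^2$. By Lagrange interpolation, the coefficients of $P_k$ are rational linear combinations of any $r$ of these values, with weights in a finite set independent of $k$. So there is $\rho>0$, independent of $k$, such that for each $i$ at most $r-1$ of these integers satisfy $|P_k(t)|_{w_i}<\rho|a_i|_{w_i}^k$. Since $r(r-1)<r^2$, some $t$ satisfies
$$|P_k(t)|_{w_i}\geq\rho|a_i|_{w_i}^k\quad\text{for all }i.$$
The number $P_k(t)$ is a sum of a bounded number of elements of $A_{km_1}$. By (c$'$), the element $a=u^jP_k(t)$ lies in $A_{m_0}$, where $m_0=km_1+j\kappa$ and $j$ is independent of $k$. If $k$ is large, then
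$$\log|a|_w>m_0(c_w-\epsilon')\quad\text{for all }w\in T.$$

Fix such an $a$. Replacing $a$ and $b$ by powers, and $m_0$ by the corresponding multiple, we may assume that both lie in $A_{m_0}$. Put $\lambda=a/b$. The product formula gives
$$H:=\sum_w\log\max\{1,|\lambda|_w\}=\sum_w\log\max\{|a|_w,|b|_w\}\geq m_0\Big(c-\frac\epsilon2\Big).$$
Take $R$ from Lemma \ref{expansion} and $\beta\in A_l$ from (b$'$). For $k\geq1$, the elements $f$ in that lemma form a box $B_k$ of degree $kH$. For $f\in B_k$, the number
$$\beta b^kf=\sum_{i=0}^{k-1}(\beta r_i)\,a^ib^{k-i}$$
is a sum of $k$ elements of $A_{km_0+l}$. So $u^j\beta b^kB_k\subset A_{km_0+l+j\kappa}$ for $j=\lceil\log_2k\rceil$.

Given a large $m$, take $k=\lfloor(m-\sqrt m)/m_0\rfloor$. By (a), we can multiply this inclusion by a nonzero element of degree $m-km_0-l-j\kappa$. Multiplication by an element of $E^\times$ takes a box to a box of the same degree. Hence $A_m$ contains a box of degree $kH$, and $kH/m\to H/m_0>c-\epsilon$.
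\end{proof}

\subsection{Comparison of the places}\label{section comparison}

Fix $(x,z)$ and a generator $\sigma$ of $\lb$ at $x$, and write $h=h_{\lbb}(x)$. We need the Cauchy estimates that also appear in \cite{WN} and \cite[\S2.2]{Yu3}.

\begin{lem}\label{cauchy}
The following bounds hold for all $m\geq1$ and all nonzero $s\in H^0(X,m\lb)$.
\begin{itemize}
\item[(1)] Given a place $w$, a neighbourhood $U$ of $x$ in $X(\CC_w)$ and $\epsilon>0$, there is $C$ independent of $m$ and $s$ such that
$$\log\|\lc(s)\|_w\leq\log\sup_U\|s\|_w+C|\nu^\circ(s)|+\epsilon m.$$
\item[(2)] Outside a finite set of places independent of $m$ and $s$, we have $\|\lc(s)\|_w\leq1$.
\end{itemize}
\end{lem}

\begin{proof}
Choose an affine open neighbourhood $V$ of $x$ in $X$ on which $\sigma$ is a generator and $z:V\to\mathbb A^n_\ZZ$ is \'etale.

For (1), the local inverse of $z$ at $x$ converges on a closed polydisc of some radius $r\leq1$. We take $r$ so small that the image lies in $U\cap V(\CC_w)$ and that $\|\sigma\|_w\geq e^{-\epsilon}\|\sigma(x)\|_w$ on it. Cauchy's inequality $|a_\gamma|_w\,r^{|\gamma|}\leq\sup|s/\sigma^m|_w$ on the polydisc gives the bound with $C=-\log r$.

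For almost all $w$, the point $x$ extends to an $O_{E_w}$-point of $V$. Then $\|\sigma(x)\|_w=1$. Since $z$ is \'etale, the point lifts to an $O_{E_w}[[z]]$-point of $V$, so all coefficients $a_\gamma$ are integral at $w$. This proves (2).
\end{proof}

The product formula reads
\begin{equation}\label{product}
-\sum_w\log\|\lc(s)\|_w=mh.
\end{equation}
An effective section has norm at most $1$ at every place. So the lemma and (\ref{product}) show that for every $v$ and $\epsilon>0$ there is $C$ with
\begin{equation}\label{bounds}
-C|\alpha|-\epsilon\ \leq\ t\ \leq\ h+C|\alpha|+\epsilon
\qquad\text{for all }(\alpha,t)\in\Delta_v(\lbb).
\end{equation}

From now on $\lbb$ is big. Put $\Lambda_v=\bigcup_m\frac1m\nu_v(\Hhat(X,m\lbb))$. Since $\nu_v$ is additive on products, $\Lambda_v$ is stable under rational convex combinations. Its closure $\Delta_v=\Delta_v(\lbb)$ is therefore convex. It is compact by (\ref{bounds}), and it projects onto $\Omega$. Write its fibre over $\alpha$ as $[g_v(\alpha),G_v(\alpha)]$. The functions $g_v$ and $-G_v$ are convex, so they are continuous on $\Omega^\circ$.

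\begin{lem}\label{slices}
\begin{itemize}
\item[(1)] On a compact subset of $\Omega^\circ$, almost all $g_w$ vanish identically. In particular $\vartheta$ is continuous on $\Omega^\circ$.
\item[(2)] For $\alpha\in\Omega^\circ\cap\QQ^n$, the fibre of $\Lambda_v$ over $\alpha$ is dense in the fibre of $\Delta_v$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{cauchy}(2), we have $g_w\geq0$ for almost all $w$. The compact set lies in the convex hull of finitely many points $\nu^\circ(s_i)/m_i$ with $s_i\in\Hhat(X,m_i\lbb)$. For almost all $w$, every $\lc(s_i)$ has norm $1$, and then $g_w\leq0$ on the convex hull. This proves (1).

For (2), let $(\alpha_k,t_k)\in\Lambda_v$ tend to $(\alpha,t)$. Choose rationals $\eta_k\in(0,1)$ with $\eta_k\to0$ and $|\alpha_k-\alpha|/\eta_k\to0$. Define $\alpha_k'$ by $\alpha=(1-\eta_k)\alpha_k+\eta_k\alpha'_k$. Then $\alpha'_k$ is rational and tends to $\alpha$. By Theorem \ref{semigroup}, for large $k$ there is a point $(\alpha_k',t_k')\in\Lambda_v$. The $t'_k$ are bounded, so the points $(\alpha,(1-\eta_k)t_k+\eta_kt'_k)$ of $\Lambda_v$ tend to $(\alpha,t)$.
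\end{proof}

We identify $(m\lb)(x)$ with $E$ by means of $\sigma(x)^m$.

\begin{lem}\label{slice system}
Let $\alpha\in\Omega^\circ$ and let $N\geq1$ be an integer with $N\alpha\in\ZZ^n$. Then $A_k=A(kN\alpha,kN)$ is a full system in $E$. It satisfies the assumptions of Proposition \ref{boxes}, with $c=N\vartheta(\alpha)$.
\end{lem}

\begin{proof}
The sets $A_k$ are finite, symmetric and multiplicative, and (a) follows from Theorem \ref{semigroup}. Let $s\in\Hhat(X,m\lbb)$ be nonzero. The point $(kN\alpha-\nu^\circ(s))/(kN-m)$ tends to $\alpha$ as $k\to\infty$. By the same theorem, for large $k$ there is an effective section $s^*$ of $(kN-m)\lbb$ with $\nu^\circ(ss^*)=kN\alpha$.

To check (b), lift $a\in E^\times$ to a unit of $\ob_{X,x}$. By Lemma \ref{big is full}, this unit is $s'/s$ with $s,s'\in\Hhat(X,m\lbb)$. Then $\nu^\circ(s')=\nu^\circ(s)$, and $a=\lc(s's^*)/\lc(ss^*)$ is a quotient of two elements of $A_k$.

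To check (c), let $u$ be a nonzero section of a multiple of $\lbb$ with norm at most $1/2$. Let $a,a'\in A_k$ come from effective sections $s,s'$, where $0$ comes from the zero section. If $a+a'\ne0$, then $s+s'$ has valuation $kN\alpha$ and leading coefficient $a+a'$, and $uu^*(s+s')$ is effective. So (c) holds with the element $\lc(uu^*)$.

Finally, Lemma \ref{slices}(2) gives $c_w=-N\big(g_w(\alpha)+\log\|\sigma(x)\|_w\big)$. These numbers are finite, almost all of them vanish, and their sum is $N\vartheta(\alpha)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems A and B}]
Let $\alpha\in\Omega^\circ$ be rational. By (\ref{product}), every $(\alpha,t)\in\Lambda_v$ satisfies
$$t\leq h-\sum_{w\neq v}g_w(\alpha)=g_v(\alpha)+\vartheta(\alpha).$$
So Lemma \ref{slices}(2) gives $0\leq G_v(\alpha)-g_v(\alpha)\leq\vartheta(\alpha)$. If $\vartheta(\alpha)=0$, we have equality. Otherwise let $0<\epsilon<\vartheta(\alpha)$. By Lemma \ref{slice system} and Proposition \ref{boxes}, the set $A(m\alpha,m)$ contains a box of degree at least $m(\vartheta(\alpha)-\epsilon)$ for all large $m$ divisible by $N$. Lemma \ref{spread} then gives two points of $\Lambda_v$ over $\alpha$ at distance at least $\vartheta(\alpha)-\epsilon-C/m$. Hence
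$$G_v(\alpha)-g_v(\alpha)=\vartheta(\alpha).$$
By continuity this holds on all of $\Omega^\circ$. Thus $\vol(\Delta_v)=\int_{\Omega^\circ}\vartheta$ for every place $v$. For finite $v$, the left-hand side is $\vol(\lbb)/d!$ by Corollary \ref{finite places}. This proves Theorem A and part (1) of Theorem B.

We turn to part (2). Every $a\in A(\gamma,m)$ satisfies $\|a\|_w\leq e^{-mg_w(\gamma/m)}$ for all $w$, and these conditions define a box of degree at most $m\vartheta(\gamma/m)$.

For the inner box, choose $r>0$ such that the set $Q'$ of points at distance at most $2r$ from $Q$ lies in $\Omega^\circ$. Let $\eta\in(0,1)$. Choose finitely many rational points of $Q'$, with a common denominator $N$, such that every point of $Q$ is within $\eta r$ of one of them. Given $\gamma\in mQ\cap\ZZ^n$, let $\alpha$ be such a point for $\gamma/m$, and let $m'$ be the largest multiple of $N$ with $m'\leq(1-\eta)m$. The point
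$$\frac{\gamma-m'\alpha}{m-m'}=\alpha+\frac m{m-m'}\Big(\frac\gamma m-\alpha\Big)$$
lies in $Q'$. By Theorem \ref{semigroup}, the set $A(\gamma-m'\alpha,m-m')$ has a nonzero element $a$ once $m$ is large, uniformly in $\gamma$. Now $A(\gamma,m)\supset a\cdot A(m'\alpha,m')$, and for large $m$ the latter set contains a box of degree at least $m'(\vartheta(\alpha)-\eta)$. The function $\vartheta$ is bounded and uniformly continuous on $Q'$. So this degree is at least $m(\vartheta(\gamma/m)-\epsilon)$ if $\eta$ is small and $m$ is large.
\end{proof}

\section{Consequences}

In this section $X$ is normal with smooth generic fibre. It is then a scheme over $O_K$, and $X_K$ is geometrically connected. Taking powers of sections shows that $\Delta_v(k\lbb)=k\Delta_v(\lbb)$ for $k\geq1$.

\subsection{Numerical equivalence}\label{section jow}

We first show that a hermitian line bundle is determined by its heights. Statements of this kind are known (cf.\ \cite{AP}), and we include a proof of the one we need.

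\begin{lem}\label{heights}
If $h_{\mbb}(x)=0$ for all closed points $x$ of $X_\QQ$, then $\mbb$ is numerically equivalent to the trivial line bundle.
\end{lem}

\begin{proof}
On a smooth projective variety over a number field, a line bundle with bounded Weil height is torsion \cite[\S\S2.9, 3.11]{Se}. After passing to a multiple, we may therefore assume that $\mbb$ has a rational section $\tau$ whose divisor $V$ is vertical. For a place $w$ of $K$, the function $f_w=-\log\|\tau\|_w$ on $X_K(\CC_w)$ is bounded and continuous, and it is zero for almost all $w$.

Fix $w$ and an embedding $\overline K\subset\CC_w$. We claim that $f_w(P)=f_w(P')$ for all $P,P'\in X_K(\overline K)$. The two points lie on the image of a smooth projective connected curve $Z$ over $\overline K$. We pull everything back to $Z$ and extend $f_w$ linearly to divisors.

Let $\phi$ be a nonconstant rational function on $Z$, and let $K'\supset K$ be a number field over which $Z\to X_K$ and $\phi$ are defined. For each place $w'$ of $K'$, the function $t\mapsto f_{w'}(\phi^*t)$ is continuous on $\PP^1(K'_{w'})$, and almost all of these functions are zero. Their sum vanishes on $\PP^1(K')$, because all heights vanish. By weak approximation each of them is constant. Comparing $t=0$ with $t=\infty$, we get $f_w(\divv\,\phi)=0$.

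Let $g$ be the genus of $Z$. By Riemann--Roch, $k(P-P')+gP'$ is linearly equivalent to an effective divisor of degree $g$ for every $k\geq1$. Hence $k|f_w(P)-f_w(P')|\leq2g\sup|f_w|$, and the claim follows.

By density, the archimedean $f_w$ are constant. Let $\wp$ be a finite place and let $G$ be a component of the fibre $X_\wp$, with multiplicity $a$ in $X_\wp$ and $b$ in $V$. Since $X$ is normal, the Cartier divisor $aV-bX_\wp$ is zero near a closed point of $G$ that lies on no other component. Evaluating $f_\wp$ at an algebraic point reducing to this point shows that $b/a$ does not depend on $G$. So $V$ is a rational combination of fibres, and a positive multiple of $\mbb$ comes from $\Spec(O_K)$. The degree is zero because the heights vanish.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem C}]
Clearly (2) implies (3). Assume (3). By Theorem B, for any $\alpha\in\Omega^\circ$ and any $v$,
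$$h_{\lbb_i}(x)=G_v(\alpha)+\sum_{w\neq v}g_w(\alpha).$$
The right-hand side depends only on the bodies. So $\lbb_1$ and $\lbb_2$ have the same heights, and Lemma \ref{heights} gives (1).

Assume (1). By homogeneity we may suppose that $\lbb_1=\lbb_2+\nbb$, where $\nbb$ is the pull-back of a line bundle of degree zero on $\Spec(O_K)$. Fix a nonzero section $u$ of some $\kappa\lbb_1$ with norm at most $1/2$, and let $s\in\Hhat(X,m\lbb_2)$ be nonzero. The group of hermitian line bundles of degree zero on $\Spec(O_K)$ is compact. So for infinitely many $k$, the line bundle $km\nbb$ has a generator $\tau_k$ whose archimedean norms lie in $[1/2,2]$. Then $u\tau_ks^k$ is an effective section of $(km+\kappa)\lbb_1$, and
$$\frac{\nu_v(u\tau_ks^k)}{km+\kappa}\longrightarrow\frac{\nu_v(s)}m.$$
Thus $\Delta_v(\lbb_2)\subset\Delta_v(\lbb_1)$, and (2) follows by symmetry.
\end{proof}

\begin{example}
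The archimedean places cannot be omitted. On $\PP^1_\ZZ$, give $\ob(1)$ a metric whose curvature is negative on the unit disc, and scale it so that the line bundle is big. For every section $s$ of a multiple, $\log\|s\|$ is subharmonic on the disc. So decreasing the metric inside the disc changes no supremum norm. It changes the numerical class, but none of the bodies $\Delta_{Y.}$, none of the $\Delta_v$ with $v$ finite, and none of the bodies of \cite{BC}.
\end{example}

\begin{example}
The flags of \cite{Yu2,Yu4} do not distinguish ample line bundles. Let $X$ be an elliptic scheme over $O_K$ with a section $P$ of infinite order. Let $\lbb_0$ be the line bundle of the zero section, rigidified and canonically metrized, and put $\lbb=\lbb_0(1)$. It is ample of volume $2[K:\QQ]$.

Consider a flag $X\supset X_\wp\supset\{y\}$ with $y$ rational over $O_K/\wp$. Evaluating an effective section of $m\lbb$ at a torsion point where it does not vanish gives $\nu_1\log q\leq m[K:\QQ]$, and clearly $\nu_2\leq m$. By the volume identity,
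$$\Delta_{Y.}(\lbb)=\big[0,[K:\QQ]/\log q\big]\times[0,1].$$
This does not depend on $y$, so the translate of $\lbb$ by $P$ has the same bodies. The two line bundles are not numerically equivalent.
\end{example}

\subsection{Nefness}

\begin{proof}[\textbf{Proof of Theorem D}]
By (\ref{bounds}), the fibre of $\Delta_v(\lbb)$ over $0$ is contained in $\{t:0\leq t\leq h_{\lbb}(x)\}$ for any $\lbb$.

Suppose that $\lbb$ is nef and big. Choose $\abb$ with positive curvature such that $\ab$ is ample on $X$ and $\abb(-1)$ is ample. The line bundle $\bbb=\abb+j\lbb$ has the same properties for every $j\geq0$, since the sum of an ample and a nef line bundle is ample (\cite{Zh}, \cite[Proposition 2.3]{Mo1}). By \cite[Corollary 4.8]{Zh} applied to $\bbb(-1)$, the group $H^0(X,m\bb)$ has a basis of sections of norm less than $e^{-m}$ for large $m$.

For large $m$ the map $H^0(X,m\bb)_\QQ\to(m\bb)(x)$ is onto, so some member of this basis does not vanish at $x$. The proof of Lemma \ref{big is full} now shows that the sets $\{s(x):s\in\Hhat(X,m\bbb)\}$ form a full system in $E$. We claim that for every place $w$,
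$$\sup\Big\{\frac1m\log\|s(x)\|_w:\ m\geq1,\ s\in\Hhat(X,m\bbb)\Big\}=0.$$
For finite $w$, this holds because the basis generates $m\bb$. For archimedean $w$, the Bergman kernel asymptotics of \cite{Ti} give a complex section of norm at most $1/2$ whose norm at $x$ is bounded below independently of $m$. The same is true of its real or its imaginary part in $H^0(X,m\bb)_\RR$. Rounding the coordinates in our basis changes the section by $O(m^ne^{-m})$. This proves the claim.

So Proposition \ref{boxes} applies with $c=h_{\bbb}(x)>0$. By Lemma \ref{spread}, the fibre of $\Delta_v(\bbb)$ over $0$ has length at least $h_{\bbb}(x)$, and therefore equals $[0,h_{\bbb}(x)]$. Since $\lbb$ is big, some $k\lbb-\abb$ has a nonzero effective section $\tau$, as in the proof of Lemma \ref{big is full}. Then
$$\nu_v(\tau)+\Delta_v(\abb+j\lbb)\subset(k+j)\Delta_v(\lbb).$$
Dividing by $k+j$ and letting $j\to\infty$, we get $\{0\}\times[0,h_{\lbb}(x)]\subset\Delta_v(\lbb)$.

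Conversely, suppose that every body contains the origin. Then $h_{\lbb}(x)\geq0$ for all $x$. If $\lbb$ is not nef, we will find $\delta>0$ and a nonempty open subset $U$ of $X(\CC)$ or of some $X(\CC_p)$ such that
\begin{equation}\label{decay}
\sup_U\|s\|\leq e^{-\delta m}\qquad\text{for all }m\text{ and all }s\in\Hhat(X,m\lbb).
\end{equation}
An algebraic point of $U$ defines a closed point $x$ and a place $v$. By Lemma \ref{cauchy}(1), the bodies $\Delta_{x,z,v}(\lbb)$ then miss the origin, a contradiction.

First suppose that the curvature is not semipositive. Then there are a coordinate polydisc, with coordinates $\zeta$, and a constant $c>0$ such that $\log\|s\|-cm|\zeta_1-a|^2$ is subharmonic in $\zeta_1$ for all $a\in\CC$ and all sections $s$ of $m\lb$. The maximum principle on discs of a fixed small radius $r$ gives (\ref{decay}) on a smaller polydisc, with $\delta=cr^2$.

Next suppose that $\lb$ has negative degree on an integral curve $Z$ over a prime $p$. Blow up $Z$ and take a regular projective alteration \cite[Theorem 8.2]{dJ}. We obtain $X'\to X$ and a prime divisor $G\subset X'$ that maps onto $Z$. For $H$ ample on $G$, we have $\lb|_G\cdot H^{n-1}<0$. If a nonzero section $s$ of $m\lb$ vanishes to order $k$ along $G$, then $(m\lb-kG)|_G\cdot H^{n-1}\geq0$. Hence $k\geq\delta'm$ for a constant $\delta'>0$. It follows that $\|s\|\leq\|s_G\|^{\delta'm}$ on $X'(\CC_p)$, where $s_G$ is the canonical section of $\ob(G)$. For some $c<1$ the open set $\{\|s_G\|<c\}$ is nonempty. Its image in $X(\CC_p)$ contains a nonempty open set $U$, because $X'\to X$ is generically \'etale. This gives (\ref{decay}).
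\end{proof}

For nef line bundles, Theorem C therefore holds with one body per point, known only up to translation.

\begin{cor}
Let $\lbb_1$ and $\lbb_2$ be nef and big. Suppose that for every $x$ there is one pair $(z,v)$ such that $\Delta_{x,z,v}(\lbb_1)$ is a translate of $\Delta_{x,z,v}(\lbb_2)$. Then $\lbb_1$ and $\lbb_2$ are numerically equivalent.
\end{cor}

\begin{proof}
Both projections to $\RR^n$ contain $0$ and lie in $\RR_{\geq0}^n$, so the translation is parallel to the last axis. The fibres over $0$ thus have the same length. By Theorem D we have $h_{\lbb_1}(x)=h_{\lbb_2}(x)$, and Lemma \ref{heights} applies.
\end{proof}

\subsection{Local Chebyshev transforms}\label{section local}

Let $\lbb$ be ample, let $x\in X_K(K)$, and let $\Delta(\lb_K)\supset\Omega$ be the geometric Okounkov body for $\nu^\circ$. In our normalization, the local Chebyshev transform of \cite{WN,Yu3} is the convex function on $\Delta(\lb_K)^\circ$ whose value at a rational point is
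$$g_w^{\loc}(\alpha)=\inf\Big\{\frac1m\log\frac{\|s\|_{w,\sup}}{\|\lc(s)\|_w}:\ m\geq1,\ s\in H^0(X_{K_w},m\lb),\ \nu^\circ(s)=m\alpha\Big\}.$$
Yuan's transform, with the sign used in \cite{Ye}, is $\vartheta^{\loc}=h_{\lbb}(x)-\sum_wg_w^{\loc}$. The conjecture of \cite{Yu3} predicts the vanishing of
$$D(\lbb)=\int_{\Delta(\lb_K)^\circ}\vartheta^{\loc}(\alpha)\,d\alpha-\frac1{d!}\vol(\lbb).$$
We can now interpret $D(\lbb)$ as the obstruction to a local--global principle. Let $\Delta_v^{\loc}(\lbb)$ be the closure of the set defined by $g_v^{\loc}(\alpha)\leq t\leq g_v^{\loc}(\alpha)+\vartheta^{\loc}(\alpha)$.

\begin{cor}
Assume that $\vartheta^{\loc}\geq0$. For every place $v$, we have $\Delta_v(\lbb)\subset\Delta_v^{\loc}(\lbb)$, and the complement has volume $D(\lbb)$. In particular, the two bodies are equal if and only if $D(\lbb)=0$.
\end{cor}

\begin{proof}
Effective sections are among those allowed in the definition of $g_w^{\loc}$. By Lemma \ref{slices}(2) and continuity, $g_w^{\loc}\leq g_w$ on $\Omega^\circ$ for all $w$. By Theorem B, the upper boundary of $\Delta_v(\lbb)$ is $h_{\lbb}(x)-\sum_{w\ne v}g_w$, so the inclusion follows. The volume of the complement is given by Theorem A. Two nested closed convex sets with the same positive finite volume are equal.
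\end{proof}

If $X_K$ is a curve of positive genus, Ye \cite[Theorem 1.2]{Ye} proved that $D(\lbb)$ is $[K:\QQ]$ times the N\'eron--Tate height of $\lb_K-\deg(\lb_K)\,x$. So under the assumption of the corollary, the local transforms give the body $\Delta_v(\lbb)$ exactly when this class is torsion.

\end{document}
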